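# Unconditional Gabor expansions in $L^p$, $1<p<2$: there are no bases, but there are frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev and Tselishchev conjectured that $L^p(\mathbb R)$, $1<p<2$, has neither unconditional bases nor unconditional Schauder frames formed by time–frequency shifts of one function. We prove the conjecture for bases and disprove it for frames. The time shifts of such a frame can be taken from a set $T$ if and only if $T$ does not have bounded density. The frequencies can be taken from a set $S$ if and only if the integer parts of $S$ do not form a $\Lambda(p')$ set. The window can belong to $L^r$ if and only if $r<2$.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$, $e_s(x)=e(sx)$, $\mathbb T=\mathbb R/\mathbb Z$ and $p'=p/(p-1)$. For $z=(t,s)\in\mathbb R^2$ put
$$\pi(z)g(x)=e_s(x)\,g(x-t).$$
The *Gabor system* with window $g\in L^p(\mathbb R)$ and countable set $\Gamma\subset\mathbb R^2$ is $\mathcal G(g,\Gamma)=(\pi(z)g)_{z\in\Gamma}$. It is an *unconditional Schauder frame* of $L^p(\mathbb R)$ if there are bounded linear functionals $g_z^*$ such that
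$$f=\sum_{z\in\Gamma}g_z^*(f)\,\pi(z)g\qquad(f\in L^p(\mathbb R)),$$
with unconditional convergence. A set $T\subset\mathbb R$ has *bounded density* if $\sup_x\#(T\cap[x,x+1])<\infty$.

### Known results

Translates of one function never form an unconditional basis of $L^p(\mathbb R)$ [OZ, OSSZ, FOSZ], although they can form a conditional basis when $p\ge2$ [FLT]. They can form an unconditional Schauder frame when $p>2$ [FOSZ], but not when $p\le2$ [LT1].

For Gabor systems, the best results are due to Lev and Tselishchev [LT2, Theorems 2.1–2.4].

- For $p>2$ there is no unconditional Gabor basis. A set $\Gamma$ carries an unconditional Gabor Schauder frame if and only if its time shifts are unbounded.
- For $1<p<2$ there is no unconditional Gabor basis or Schauder frame, **provided** that $\Gamma\subset T\times\mathbb R$ with $T$ of bounded density.
- Under the same proviso, for $p\ne2$, the window of such a frame cannot be a continuous function in the Wiener amalgam space.

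In [LT2, §2.4] they write: "We suspect that no unconditional Gabor bases or frames exist in $L^p(\mathbb R)$, $1<p<2$, without imposing any a priori assumptions", and they leave this problem open. We settle both parts.

### New results

**Theorem A.** *For $1<p<2$, no Gabor system is an unconditional basis of $L^p(\mathbb R)$.*

We prove a more general statement, Theorem 3.1, which also covers higher dimensions and finitely many windows. For frames, the conjecture is false.

**Theorem B.** *Suppose that $T\subset\mathbb R$ does not have bounded density. Then there are $g\in\bigcap_{1\le r<2}L^r(\mathbb R)$ and $\Gamma\subset T\times\mathbb Z$ such that $\mathcal G(g,\Gamma)$ is an unconditional Schauder frame of $L^p(\mathbb R)$ for every $1<p<2$. Moreover, distinct points of $\Gamma$ have distinct frequencies, so $\Gamma$ is uniformly discrete in the plane.*

Thus the density hypothesis in [LT2] is exactly the right one. For example, $T=\{1/n:n\ge1\}$ is allowed, whereas for $p\ge2$ the time shifts must be unbounded [LT2, Theorem 2.2].

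For $q>2$, a set $E\subset\mathbb Z$ is a *$\Lambda(q)$ set* [Ru] if $\|P\|_{L^q(\mathbb T)}\le C\|P\|_{L^2(\mathbb T)}$ for all trigonometric polynomials $P$ with spectrum in $E$. For $S\subset\mathbb R$ let $\lfloor S\rfloor=\{\lfloor s\rfloor:s\in S\}$.

**Theorem C.** *Let $1<p<2$ and $S\subset\mathbb R$. The space $L^p(\mathbb R)$ has an unconditional Schauder frame $\mathcal G(g,\Gamma)$ with $\Gamma\subset\mathbb R\times S$ if and only if $\lfloor S\rfloor$ is not a $\Lambda(p')$ set.*

**Theorem D.** *Let $1<p<2$ and $1\le r\le\infty$. The space $L^p(\mathbb R)$ has an unconditional Gabor Schauder frame with window in $L^p\cap L^r$ if and only if $r<2$. In particular, the window is never bounded, whatever $\Gamma$ is.*

The condition in Theorem C depends on $p$. Bourgain [Bo] showed that for each $q_0>2$ there is a $\Lambda(q_0)$ set which is not $\Lambda(q)$ for any $q>q_0$. So for each $p_0\in(1,2)$, some frequency set is admissible for $1<p<p_0$ and not for $p_0\le p<2$. The perfect squares are not a $\Lambda(4)$ set [Ru], so they are admissible for $1<p\le4/3$. Their inadmissibility for all $4/3<p<2$ is equivalent to Rudin's conjecture that they form a $\Lambda(q)$ set for all $q<4$.

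Theorems B and C characterize the possible time sets and frequency sets separately. We do not characterize all admissible subsets of the plane.

### Method

The negative results use the idea of Albiac, Ansorena, Ciaurri and Varona [AACV], which has roots in [KP]. Khintchine's inequality turns unconditionality into a square function estimate. For functions that are seminormalized in two different Lebesgue norms, this forces Hilbertian behaviour. In [AACV], that behaviour is contradicted by summing Jacobi polynomials along an arithmetic progression.

For Theorem A we apply the two-norm argument locally, to the basis and to its dual system at once. For Theorems C and D we play the resulting type of $M^{1/2}$ bound against a Dirichlet kernel on a progression of length $M$ with a large step.

The construction exploits the cases where this test fails. As in [FOSZ], the window is a sum of small pieces, one for each Haar function, and the frame operator is a perturbation of the identity. The pieces themselves, and the martingale argument for unconditionality, are different.

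## 2. Preliminaries

We use the bilinear pairing $\langle f,h\rangle=\int fh$. A *multiplier* is a family $\theta$ of scalars of modulus at most $1$, and $\mathbf 1$ is the constant multiplier $1$. The operators $\pi(z)$ are isometries of every $L^r$, and
$$\pi(z)\pi(z')=c(z,z')\,\pi(z+z'),\qquad |c(z,z')|=1.\tag{2.1}$$

For finite families of functions on any measure space, the inequalities of Khintchine and Minkowski give (compare [AACV, §2])
$$\Big\|\Big(\sum|v_j|^2\Big)^{1/2}\Big\|_r\le C_r\max_{\pm}\Big\|\sum\pm v_j\Big\|_r\qquad(1\le r<\infty),\tag{2.2}$$
$$\Big(\sum\|v_j\|_r^2\Big)^{1/2}\le\Big\|\Big(\sum|v_j|^2\Big)^{1/2}\Big\|_r\qquad(1\le r\le2).\tag{2.3}$$

If $v$ is $1$-periodic and $I$ is an interval with $N|I|\ge1$, then counting periods gives
$$\int_I|v(Nx)|^r\,dx\le2|I|\,\|v\|_{L^r(\mathbb T)}^r.\tag{2.4}$$
If $v$ has mean zero, then also $|\int_Iv(Nx)\,dx|\le\|v\|_{L^1(\mathbb T)}/N$.

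If $\rho\in C^2(\mathbb R)$ is supported in $[-R,R]$, its Fourier series on that interval gives
$$\rho=1_{[-R,R]}\sum_{m\in\mathbb Z}\rho[m]\,e_{m/(2R)},\qquad|\rho[m]|\le\frac{C_R\|\rho\|_{C^2}}{1+m^2}.\tag{2.5}$$

**Lemma 2.1.** *Let $(v_j)$ be a finite family with $\|\sum\theta_jv_j\|_{L^2(\mathbb T)}\le A$ for all multipliers $\theta$. Let $\rho_j$ be supported in $[-R,R]$, $R\ge1$, with $\|\rho_j\|_{C^2}\le D$. Then for all $N\ge1$ and all multipliers $\theta$,*
$$\Big\|\sum_j\theta_j\,\rho_j\,v_j(N\cdot)\Big\|_{L^2(\mathbb R)}\le C_RAD.$$

*Proof.* Expand each $\rho_j$ by (2.5). By the hypothesis and (2.4), the function $\sum_j\theta_j\rho_j[m]v_j(N\cdot)$ has norm at most $C_RAD/(1+m^2)$ in $L^2[-R,R]$. Sum over $m$. ∎

## 3. There are no unconditional Gabor bases

**Theorem 3.1.** *Let $1<p<\infty$. Let $(u_j)$ be an unconditional basis of a complemented subspace $X\subset L^p(\mathbb R^d)$, with $\inf_j\|u_j\|_p>0$. Suppose that $|u_j(x)|\le G(x-t_j)$ for some $G\in L^p(\mathbb R^d)$ and some points $t_j$. Put $J_k=\{j:t_j\in k+[0,1)^d\}$ for $k\in\mathbb Z^d$, and*
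$$\|a\|_{r,2}=\Big(\sum_k\Big(\sum_{j\in J_k}|a_j|^2\Big)^{r/2}\Big)^{1/r}.$$
*Then $\|\sum a_ju_j\|_p\asymp\|a\|_{p,2}$ for finitely supported $a$. In particular, $X\ne L^p(\mathbb R^d)$ if $p\ne2$.*

*Proof.* Compose the coordinate functionals with a projection onto $X$. This gives $u_j^*\in L^{p'}$ with $\langle u_i,u_j^*\rangle=\delta_{ij}$. By unconditionality and transposition there is $K$ such that, for all finite sums,
$$\Big\|\sum\pm\langle f,u_j^*\rangle u_j\Big\|_p\le K\|f\|_p,\qquad\Big\|\sum\pm\langle u_j,h\rangle u_j^*\Big\|_{p'}\le K\|h\|_{p'}.\tag{3.1}$$
In particular, $D=\sup_j\|u_j^*\|_{p'}<\infty$.

We first bound both systems below in a local $L^1$ norm. Choose $R\ge1$ so large that $A=\{x\in[-R,R]^d:G(x)\le R\}$ satisfies $\|G1_{A^c}\|_p\le1/(2D)$. Since $\langle u_j,u_j^*\rangle=1$, Hölder's inequality gives
$$\int_{A+t_j}|u_j|\,|u_j^*|\ge\tfrac12.$$
On $A+t_j$ we have $|u_j|\le R$. Hence
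$$\int_{A+t_j}|u_j^*|\ge\frac1{2R},\qquad\int_{A+t_j}|u_j|\ge R^{1-p}\int_{A+t_j}|u_j|^p\ge R^{1-p}(2D)^{-p}.$$
So there is $c>0$ such that, for $j\in J_k$, both $u_j$ and $u_j^*$ have norm at least $c$ in $L^1(W_k)$, where $W_k=k+[-R,R+1]^d$.

Let $(v_j,r)$ be either $(u_j,p)$ or $(u_j^*,p')$. By Hölder's inequality and (2.3) in $L^1(W_k)$,
$$\Big\|\Big(\sum_j|a_jv_j|^2\Big)^{1/2}\Big\|_{L^r(W_k)}\ge c\,|W_0|^{1/r-1}\Big(\sum_{j\in J_k}|a_j|^2\Big)^{1/2}.$$
The cubes $W_k$ have bounded overlap. Summing $r$-th powers and using (2.2), we get
$$\|a\|_{r,2}\le C\max_\pm\Big\|\sum\pm a_jv_j\Big\|_r.$$
Together with (3.1), this yields
$$\|(\langle f,u_j^*\rangle)_j\|_{p,2}\le CK\|f\|_p,\qquad\|(\langle u_j,h\rangle)_j\|_{p',2}\le CK\|h\|_{p'}.$$
For $f=\sum a_ju_j$, the first inequality says that $\|a\|_{p,2}\le CK\|f\|_p$. The second gives $|\langle f,h\rangle|\le CK\|a\|_{p,2}\|h\|_{p'}$ for all $h$, so $\|f\|_p\le CK\|a\|_{p,2}$.

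Thus $X$ embeds isomorphically in $\ell^p(\ell^2)$. For $p\ne2$ the space $L^p$ does not: see [LP1, Example 8.2] for $p<2$ and [LP2, Theorem 6.1] for $p>2$. ∎

Theorem A follows by taking $G=|g|$. For Gabor systems with $p>2$, Theorem 3.1 recovers a result of [LT2].

## 4. Obstructions for frames

In this section $1<p<2$, and $\mathcal G(g,\Gamma)$ is an unconditional Schauder frame of $L^p(\mathbb R)$. By the uniform boundedness principle, there is $K$ such that
$$\Big\|\sum_z\theta_zg_z^*(f)\pi(z)g\Big\|_p\le K\|f\|_p$$
for all $f$ and all finitely supported multipliers $\theta$. For $k,l\in\mathbb Z$ put
$$Q_{k,l}=[k,k+1)\times[l,l+1),\qquad\nu_{k,l}(f)=\sum_{z\in\Gamma\cap Q_{k,l}}|g_z^*(f)|.$$
The next lemma is the time–frequency form of the block estimate in [LT1].

**Lemma 4.1.** $\sum_{k,l}\nu_{k,l}(f)^2\le C\|f\|_p^2$.

*Proof.* Choose an integer $m$ with $\|\pi(z)g-g\|_p\le\frac12\|g\|_p$ for $z\in[0,1/m]^2$. Divide each $Q_{k,l}$ into $m^2$ equal half-open squares $Q$, with lower left corners $z_Q$. For a finite set $\Gamma_0\subset\Gamma$ put
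$$u_Q=\pi(z_Q)\sum_{z\in\Gamma_0\cap Q}|g_z^*(f)|\,\pi(z-z_Q)g.$$
Then $\|u_Q\|_p\ge\frac12\|g\|_p\sum_{z\in\Gamma_0\cap Q}|g_z^*(f)|$.

By (2.1), $\|\sum_Q\pm u_Q\|_p\le K\|f\|_p$ for all signs. So (2.2) and (2.3) give $\sum_Q\|u_Q\|_p^2\le C\|f\|_p^2$. Apply Cauchy–Schwarz over the $m^2$ squares in each $Q_{k,l}$, and let $\Gamma_0$ increase to $\Gamma$. ∎

**Proposition 4.2.** *Let $p\le r\le2$, and let $E\subset\mathbb Z$ satisfy*
$$\Big(\sum_{l\in E}\Big|\int_0^1v\,e_l\Big|^2\Big)^{1/2}\le\kappa\|v\|_{L^r[0,1]}\qquad(v\in L^r[0,1])\tag{4.1}$$
*for some $\kappa<\infty$. Then it is impossible that both $g\in L^r(\mathbb R)$ and $\Gamma\subset\mathbb R\times(E+[0,1))$.*

*Proof.* Suppose that both hold. For locally integrable $u$ and for $h\in C_c^\infty$ define
$$\sigma_{k,l}(u,h)=\sup_{z\in Q_{k,l}}|\langle\pi(z)u,h\rangle|,\qquad[u,h]_E=\Big(\sum_{k\in\mathbb Z,\ l\in E}\sigma_{k,l}(u,h)^2\Big)^{1/2}.$$
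These quantities are subadditive in $u$ and in $h$. The frame expansion gives
$$|\langle f,h\rangle|\le\sum_{k\in\mathbb Z,\ l\in E}\nu_{k,l}(f)\,\sigma_{k,l}(g,h).$$
Hence, by Lemma 4.1,
$$\|h\|_{p'}\le C\,[g,h]_E.\tag{4.2}$$

*Step 1: a single frequency.* Fix a nonzero $w\in C_c^\infty(0,1)$. We claim that
$$[u,we_n]_E\le C\kappa\|u\|_r\qquad(u\in L^r(\mathbb R),\ n\in\mathbb Z).\tag{4.3}$$
Let $z=(k+t,l+s)$ with $t,s\in[0,1)$. A change of variable gives
$$|\langle\pi(z)u,we_n\rangle|=\Big|\int w(y+t)e_s(y)\;u(y-k)\,e_{n+l}(y)\,dy\Big|.$$
The functions $w(\cdot+t)e_s$ are supported in $[-1,1]$ and are uniformly bounded in $C^2$. By (2.5),
$$\sigma_{k,l}(u,we_n)\le\sum_{m\in\mathbb Z}\frac C{1+m^2}\Big|\int_{-1}^1u(y-k)\,e_{n+m/2}(y)\,e_l(y)\,dy\Big|.$$
By (4.1), the $\ell^2$ norm of the right side over $l\in E$ is at most $C\kappa\|u(\cdot-k)\|_{L^r[-1,1]}$. Since $r\le2$, taking the $\ell^2$ norm over $k$ proves (4.3).

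*Step 2: a progression.* Fix $M\ge1$, and put
$$D_M=\sum_{j=1}^Me_j,\qquad h_N=w\,D_M(N\cdot)\quad(N\in\mathbb N).$$
Let $u\in L^2\cap L^r$. Step 1 also applies with $E=\mathbb Z$ and exponent $2$. So the array $\sigma_{k,l}=\sigma_{k,l}(u,w)$ belongs to $\ell^2(\mathbb Z^2)$. Since $\sigma_{k,l}(u,we_n)=\sigma_{k,l+n}$,
$$[u,h_N]_E^2\le\sum_{j=1}^M[u,we_{jN}]_E^2+\sum_{\substack{1\le i,j\le M\\ i\ne j}}\ \sum_{k,l\in\mathbb Z}\sigma_{k,l+iN}\,\sigma_{k,l+jN}.$$
The last term tends to $0$ as $N\to\infty$, because distant translates of an $\ell^2$ array are asymptotically orthogonal. Therefore
$$\limsup_N\,[u,h_N]_E\le C\kappa M^{1/2}\|u\|_r.$$
Also, $[g-u,h_N]_E\le C\kappa M\|g-u\|_r$ by (4.3). Letting $u\to g$ in $L^r$, with $M$ fixed, we obtain
$$\limsup_N\,[g,h_N]_E\le C\kappa M^{1/2}\|g\|_r.\tag{4.4}$$

On the other hand, $|D_M(y)|\ge M/2$ for $|y|\le1/(6M)$. By periodic averaging,
$$\lim_N\|h_N\|_{p'}=\|w\|_{p'}\|D_M\|_{L^{p'}(\mathbb T)}\ge cM^{1/p}.$$
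Now (4.2) and (4.4) give $M^{1/p}\le CM^{1/2}$ for all $M$. This is false, since $p<2$. ∎

**Necessity in Theorem C.** If $E=\lfloor S\rfloor$ is a $\Lambda(p')$ set, then (4.1) holds with $r=p$ by duality. Proposition 4.2 rules out a frame.

**Necessity in Theorem D.** If $g\in L^p\cap L^r$ with $r\ge2$, then $g\in L^2$. Apply Proposition 4.2 with exponent $2$ and $E=\mathbb Z$.

## 5. Building frames from finite blocks

Let $1<p<2$ and $0<\delta<1$.

**Definition.** A *$(p,\delta)$-pattern* consists of a function $\phi\in C^\infty(\mathbb T)$ and a finite family $(x_j,n_j,a_j)_{j\in J}$ in $\mathbb T\times\mathbb Z\times\mathbb C$. With
$$\Theta_\theta(y)=\sum_{j\in J}\theta_ja_j\,e_{n_j}(y)\,\phi(y-x_j),$$
we require, for all multipliers $\theta$:

- **(P1)** $\|\phi\|_{L^p(\mathbb T)}\le\delta$;
- **(P2)** $\|\sum_j\theta_ja_je_{n_j}\|_{L^2(\mathbb T)}\le\delta$;
- **(P3)** $\|\Theta_\theta\|_{L^2(\mathbb T)}\le3$ and $\|\Theta_{\mathbf 1}-1\|_{L^2(\mathbb T)}\le\delta$.

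A *$(p,\delta)$-block* is a set of distinct points $z_j=(t_j,s_j)$, $j\in J$, for which there are a $(p,\delta)$-pattern, a point $\zeta=(\tau,\xi)$ and an integer $N\ge1/\delta$ such that
$$|t_j-\tau|\le\delta,\qquad N(t_j-\tau)\equiv x_j\pmod1,\qquad|s_j-\xi-Nn_j|\le\delta.\tag{5.1}$$

A pattern synthesizes the constant $1$ from a small function, using small coefficients. We construct blocks in Section 6. Here we show that they produce frames.

Let $(h_k)_{k\ge1}$ enumerate the integer translates of the Haar system of $[0,1)$, including $1_{[0,1)}$. We normalize so that $|h_k|=1_{I_k}$ for a dyadic interval $I_k$. Put $L_k=|I_k|^{-1}\ge1$ and $c_k(f)=L_k\int fh_k$. Then
$$|c_k(f)|\le L_k\|f\|_r\qquad(r\ge1).$$
For $1<p<\infty$, $(h_k)$ is an unconditional basis of $L^p(\mathbb R)$, and $\|f\|_p\asymp\|(\sum|c_k(f)h_k|^2)^{1/2}\|_p$.

For $n\ge0$, let $\mathcal D_n$ be the $\sigma$-algebra generated by the dyadic intervals of length $2^{-n}$, and let $\mathbb E_n$ be the corresponding averaging operator. Put $\|f\|_{(p)}=\sup_{1\le r\le p}\|f\|_r$.

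**Lemma 5.1.** *Let $h$ be a $\mathcal D_n$-measurable member of $(h_k)$, let $u\in C_c^\infty(\mathbb R)$, and let $\varepsilon>0$. There is $\delta>0$ with the following property. For every $(p,\delta)$-block $F$ there are $\gamma\in C_c^\infty(\mathbb R)$, scalars $(b_z)_{z\in F}$ and an integer $n'>n$ such that the operators $B_\theta=\sum_{z\in F}\theta_zb_z\pi(z)$ satisfy:*

1. *$\|\gamma\|_{(p)}\le\varepsilon$, and $\|B_\theta u\|_{(p)}\le\varepsilon$ for every multiplier $\theta$.*
2. *$\|B_{\mathbf 1}\gamma-h\|_{(p)}\le\varepsilon$.*
3. *For every multiplier $\theta$ there are a scalar $\mu$ and a $\mathcal D_{n'}$-measurable function $d$ with*
$$\|B_\theta\gamma-\mu h-d\|_{(p)}\le\varepsilon,\qquad|\mu|\le3,\qquad\mathbb E_nd=0,\qquad\mathbb E_n|d|^2\le18|h|^2.$$

*Proof.* Fix $R$ such that $h$ and $u$ are supported in $[-R+2,R-2]$. Every function estimated below is supported in an interval of length $2R$. For such functions, $\|\cdot\|_{(p)}\le\sqrt{2R}\,\|\cdot\|_2$.

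Let $0<\eta<1$. Choose $\tilde h\in C_c^\infty$ with $|\tilde h|\le1$ which equals $h$ outside at most three intervals of length $\eta$, centred at the jumps of $h$. Let $\delta\le\min(\eta,2^{-n})$, and let $F$ be a block as in (5.1). Below, $C$ depends only on $R,u,n$, and $C_\eta$ may also depend on $\tilde h$. Neither depends on $\delta$ or on $F$.

Define
$$\gamma=\pi(\zeta)^{-1}\big[\tilde h\,\phi(N\cdot)\big].$$
By (P1) and (2.4), $\|\gamma\|_{(p)}\le C\delta$. By (2.1), we can choose $b_{z_j}$ with $|b_{z_j}|=|a_j|$ and
$$b_{z_j}\pi(z_j)\pi(\zeta)^{-1}=a_j\pi(z_j-\zeta).$$
Put $z_j'=(t_j-\tau,\ s_j-\xi-Nn_j)\in[-\delta,\delta]^2$. Then $\pi(z_j-\zeta)=e_{Nn_j}\pi(z_j')$.

*The action on $u$.* By (2.1) there is a multiplier $\theta'$ with
$$\pi(\zeta)^{-1}B_\theta u=\sum_j\theta_j'\,\big(\pi(z_j')u\big)\,a_je_{n_j}(N\cdot).$$
The functions $\pi(z_j')u$ have $C^2$ norm at most $C$. So Lemma 2.1 and (P2) give $\|B_\theta u\|_2\le C\delta$.

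*The action on $\gamma$.* By (5.1),
$$B_\theta\gamma(x)=\sum_j\theta_j\,\big(\pi(z_j')\tilde h\big)(x)\;a_je_{n_j}(Nx)\,\phi(Nx-x_j).$$
We have $\|\pi(z_j')\tilde h-\tilde h\|_{C^2}\le C_\eta\delta$. So Lemma 2.1 and (P3) give
$$\|B_\theta\gamma-\tilde h\,\Theta_\theta(N\cdot)\|_2\le C_\eta\delta.$$
Applying (2.4) on the exceptional intervals gives $\|(\tilde h-h)\Theta_\theta(N\cdot)\|_2^2\le216\eta$. Thus
$$\|B_\theta\gamma-h\,\Theta_\theta(N\cdot)\|_2\le C_\eta\delta+15\sqrt\eta.\tag{5.2}$$
By (P3) and (2.4), we also have
$$\|h\,\Theta_{\mathbf 1}(N\cdot)-h\|_2\le\sqrt2\,\delta.\tag{5.3}$$

*The martingale difference.* Put $\mu=\int_{\mathbb T}\Theta_\theta$ and $Y_\theta=h\cdot(\Theta_\theta(N\cdot)-\mu)$. Then $|\mu|\le3$ and $\|\Theta_\theta-\mu\|_{L^2(\mathbb T)}\le3$. Since $N\ge2^n$, (2.4) and the sentence following it give
$$\mathbb E_n|Y_\theta|^2\le18|h|^2,\qquad|\mathbb E_nY_\theta|\le3\cdot2^n\delta\,|h|.$$
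The functions $Y_\theta$ form a compact subset of $L^2$, because $F$ is finite. So there is $n'>n$ with $\|Y_\theta-\mathbb E_{n'}Y_\theta\|_2\le\delta$ for all $\theta$. Put $d=\mathbb E_{n'}Y_\theta-\mathbb E_nY_\theta$. Then $\mathbb E_nd=0$, $\mathbb E_n|d|^2\le\mathbb E_n|Y_\theta|^2$, and
$$\|h\,\Theta_\theta(N\cdot)-\mu h-d\|_2\le C\delta.\tag{5.4}$$

Choose $\eta$ small, and then $\delta$ small. The bounds on $\gamma$ and $B_\theta u$ give assertion 1, and (5.2)–(5.4) give assertions 2 and 3. ∎

We use the following inequality of Burkholder and Gundy [BG]. If $(d_k)$ is a finite martingale difference sequence for a filtration $(\mathcal A_k)$, and $1<p\le2$, then
$$\Big\|\sum d_k\Big\|_p\le C_p\Big\|\Big(\sum\mathbb E\big(|d_k|^2\mid\mathcal A_{k-1}\big)\Big)^{1/2}\Big\|_p.\tag{5.5}$$
For subfiltrations of $(\mathcal D_n)$ it holds on $\mathbb R$: apply it on each interval $[m,m+1)$ and add the $p$-th powers.

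**Proposition 5.2.** *Let $p_1\le p_2\le\cdots$ be numbers in $(1,2)$. Let $\mathcal F$ be a family of finite subsets of $\mathbb R^2$. Suppose that, for all $k$, $\delta$ and $A$, the family $\mathcal F$ contains a $(p_k,\delta)$-block lying in $\{(t,s):|s|>A\}$.*

*Then there are $F_1,F_2,\ldots\in\mathcal F$ with pairwise disjoint frequency sets, and a function $g\in L^1\cap\bigcap_kL^{p_k}$, with the following property. The system $\mathcal G(g,\bigcup_kF_k)$ is an unconditional Schauder frame of $L^p(\mathbb R)$ whenever $1<p\le p_k$ for some $k$.*

*Proof. Construction.* Put $\varepsilon_k=2^{-k}/(8L_k)$ and $m_0'=0$. We choose inductively blocks $F_k$, functions $\gamma_k$, scalars $(b_z)_{z\in F_k}$ and integers $m_k<m_k'$.

At step $k$, take $m_k\ge m_{k-1}'$ such that $h_k$ is $\mathcal D_{m_k}$-measurable. Take $0<\varepsilon\le\varepsilon_k$ so small that
$$\varepsilon\sum_{z\in F_i}|b_z|\le2^{-k}\varepsilon_i\qquad(i<k).\tag{5.6}$$
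Apply Lemma 5.1 with exponent $p_k$ and with
$$h=h_k,\qquad n=m_k,\qquad u=\gamma_1+\dots+\gamma_{k-1}.$$
For the resulting $\delta$, choose a $(p_k,\delta)$-block $F_k\in\mathcal F$ whose frequencies have not been used before. The lemma supplies $\gamma_k$, the scalars $b_z$, the operators $B_{k,\theta}$, and $m_k'=n'$.

Put $\Gamma=\bigcup_kF_k$ and $g=\sum_k\gamma_k$. The series converges in $L^1$ and in every $L^{p_k}$.

Now fix $p$ and $k_0$ with $1<p\le p_{k_0}$. For $k\ge k_0$, assertion 1 of the lemma and (5.6) give
$$\|B_{k,\theta}(g-\gamma_k)\|_p\le\varepsilon_k+\sum_{l>k}2^{-l}\varepsilon_k\le2\varepsilon_k.$$
Consequently, for $k\ge k_0$,
$$\|B_{k,\mathbf 1}g-h_k\|_p\le3\varepsilon_k,\qquad\|B_{k,\theta}g-\mu_kh_k-d_k\|_p\le3\varepsilon_k.\tag{5.7}$$
Here $\mu_k$ and $d_k$ depend on $\theta|_{F_k}$ and are given by assertion 3. In particular, $d_k$ is $\mathcal D_{m_{k+1}}$-measurable and $\mathbb E_{m_k}d_k=0$. So $(d_k)$ is a martingale difference sequence for every choice of $\theta$.

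*Unconditional convergence.* For $z\in F_k$ define $\ell_z(f)=b_zc_k(f)$. Let $k_0\le a\le a'$, and let $\theta$ be a multiplier supported in $F_a\cup\dots\cup F_{a'}$. Then
$$\sum_z\theta_z\ell_z(f)\pi(z)g=\sum_{k=a}^{a'}c_k(f)B_{k,\theta}g.$$
Decompose each term by (5.7). Estimate $\sum c_k(f)\mu_kh_k$ by the Haar square function, and $\sum c_k(f)d_k$ by (5.5). This gives
$$\Big\|\sum_z\theta_z\ell_z(f)\pi(z)g\Big\|_p\le C_p\Big\|\Big(\sum_{k\ge a}|c_k(f)h_k|^2\Big)^{1/2}\Big\|_p+3\|f\|_p\sum_{k\ge a}L_k\varepsilon_k.$$
The right side does not depend on $\theta$ or $a'$, and it tends to $0$ as $a\to\infty$. Hence
$$Uf=\sum_{z\in\Gamma}\ell_z(f)\pi(z)g$$
converges unconditionally for every $f\in L^p$.

*Invertibility of $U$.* Summing block by block gives $U=I+V$, where
$$Vf=\sum_kc_k(f)\,y_k,\qquad y_k=B_{k,\mathbf 1}g-h_k.$$
By (5.7), $\sum_kL_k\|y_k\|_p<\infty$. So $V$ is compact on $L^p$. Applying (5.7) with exponent $p_1$ and $k_0=1$ also gives $\sum_kL_k\|y_k\|_{p_1}\le3/8$.

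Suppose that $f\in L^p$ and $Uf=0$. The series for $f=-Vf$ converges absolutely in $L^{p_1}$, so $f\in L^{p_1}$. Then $\|f\|_{p_1}\le\frac38\|f\|_{p_1}$, and $f=0$. By the Fredholm alternative, $U$ is invertible on $L^p$.

The functionals $g_z^*=\ell_z\circ U^{-1}$ now give $f=\sum_zg_z^*(f)\pi(z)g$, with unconditional convergence. ∎

## 6. Construction of the blocks

### 6.1. Prescribed time shifts

**Lemma 6.1.** *For $1<p<2$ and $0<\delta<1$ there is a $(p,\delta)$-pattern whose integers $n_j$ are distinct. It remains a $(p,\delta)$-pattern under all sufficiently small perturbations of the points $x_j$.*

*Proof.* Take $\omega\in C_c^\infty(-1,1)$ with $\omega(0)=1$ and $\widehat\omega\ge0$. Put
$$\chi(v)=\frac{\sin\pi v}{\pi v}\,\omega(v/R).$$
Fix $R\ge1$ so large that $\|\widehat\chi-1_{[-1/2,1/2]}\|_2<\delta/2$.

The function $\widehat\chi$ is the convolution of $1_{[-1/2,1/2]}$ with a probability density. So $\widehat\chi\ge0$ and $\sum_m\widehat\chi(\cdot+m)=1$, whence $\sum_m|\widehat\chi(\cdot+m)|^2\le1$. By Plancherel's theorem,
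$$\Big\|\sum_j\beta_j\chi(\cdot-j)\Big\|_{L^2(\mathbb R)}\le\|\beta\|_{\ell^2}.\tag{6.1}$$

Fix $\alpha$ with $1/2<\alpha<1/p$. For a large integer $L$, let $J=\{j\in\mathbb Z:|j|\le L/2-R\}$, and define
$$\phi(y)=L^\alpha\sum_{m\in\mathbb Z}\chi(L(y+m)),\qquad x_j=j/L,\qquad n_j=j,\qquad a_j=L^{-\alpha}e(-j^2/L).$$
Then $\|\phi\|_{L^p(\mathbb T)}=L^{\alpha-1/p}\|\chi\|_p$ and $\|a\|_{\ell^2}\le L^{1/2-\alpha}$. Both tend to $0$, so (P1) and (P2) hold for large $L$.

For $|y|\le1/2$ we have
$$\Theta_\theta(y)=\sum_{j\in J}\theta_j\,e(jy-j^2/L)\,\chi(Ly-j).$$
At most $2R+1$ terms are nonzero, and in each of them $v_j=Ly-j$ satisfies $|v_j|\le R$. The phase can be written in two ways:
$$jy-\frac{j^2}L=\frac{Ly^2}2-\frac{j^2}{2L}-\frac{v_j^2}{2L}=yv_j-\frac{v_j^2}L.\tag{6.2}$$
In either expression, dropping the term containing $v_j^2$ changes $\Theta_\theta$ by $O(1/L)$, uniformly in $y$ and $\theta$.

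The first expression in (6.2), together with (6.1), gives
$$\|\Theta_\theta\|_{L^2(\mathbb T)}\le(|J|/L)^{1/2}+O(1/L)\le1+O(1/L).$$

The second expression gives $\Theta_{\mathbf 1}(y)=Z(Ly,y)+O(1/L)$ for $|y|\le1/2-2R/L$. Here, by Poisson summation,
$$Z(v,y)=\sum_{j\in\mathbb Z}e\big(y(v-j)\big)\chi(v-j)=\sum_{m\in\mathbb Z}\widehat\chi(m-y)\,e(mv).$$
The function $Z$ is bounded, continuous and $1$-periodic in $v$, and $\Theta_{\mathbf 1}$ is bounded independently of $L$. Periodic averaging and Parseval's identity therefore give
$$\lim_{L\to\infty}\|\Theta_{\mathbf 1}-1\|_{L^2(\mathbb T)}^2=\int_{-1/2}^{1/2}\int_0^1|Z(v,y)-1|^2\,dv\,dy=\|\widehat\chi-1_{[-1/2,1/2]}\|_2^2<\frac{\delta^2}4.$$

So for large $L$, (P3) holds with $2$ and $\delta/2$ in place of $3$ and $\delta$. Fix such an $L$. Since $\phi$ is uniformly continuous and $J$ is finite, (P3) survives small perturbations of the $x_j$. Conditions (P1) and (P2) do not involve the $x_j$. ∎

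The next statement is a variant of Glasner's lemma [Gl]. The second moment proof is in the spirit of Alon and Peres [AP].

**Lemma 6.2.** *Suppose that $T$ does not have bounded density, and let $0<\eta<1/2$ and $\delta>0$. There are a finite set $T'\subset T$ of diameter at most $\delta$ and an integer $N\ge1/\delta$ such that every point of $\mathbb T$ is within $\eta$ of $NT'$ modulo $1$.*

*Proof.* Take $\psi\in C^\infty(\mathbb T)$ with integral $1$, supported in $(-\eta,\eta)$. Choose positive integers $n_0$ and $m$ such that
$$\sum_{|n|>n_0}|\widehat\psi(n)|\le\tfrac12,\qquad m^{-1/2}\sum_n|\widehat\psi(n)|<\tfrac12.$$
By the pigeonhole principle, $T$ contains an $m$-point set $T'$ of diameter less than $\min(\delta,1/n_0)$. Put $P(n)=m^{-1}\sum_{t\in T'}e(nt)$.

If $0<|n|\le n_0$, then $n(t-t')\notin\mathbb Z$ for distinct $t,t'\in T'$. So the Cesàro means of $|P(nN)|^2$, as a sequence in $N$, tend to $1/m$. By Cauchy–Schwarz, infinitely many $N$ therefore satisfy
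$$\sum_{0<|n|\le n_0}|\widehat\psi(n)|\,|P(nN)|<\tfrac12.$$
For such $N$ and every $y$, the Fourier series of $\psi$ gives
$$\Big|\frac1m\sum_{t\in T'}\psi(Nt-y)-1\Big|<1.$$
Hence $\psi(Nt-y)\ne0$ for some $t\in T'$. ∎

**Proof of Theorem B.** Let $\mathcal F$ consist of the finite subsets of $T\times\mathbb Z$ whose points have distinct frequencies. Given $p$, $\delta$ and $A$, take the pattern of Lemma 6.1. Let $\eta$ be an allowed size of perturbation, and take $T'$ and $N$ from Lemma 6.2.

Fix $\tau\in T'$. For each $j$ choose $t_j\in T'$ such that $N(t_j-\tau)$ is within $\eta$ of $x_j$ modulo $1$. Replace $x_j$ by $N(t_j-\tau)$. Put $s_j=\xi+Nn_j$, where the integer $\xi$ is so large that every $s_j$ exceeds $A$. The points $(t_j,s_j)$ form a $(p,\delta)$-block in $\mathcal F$.

Proposition 5.2, with $p_k\uparrow2$, completes the proof. ∎

Theorem B also gives the sufficiency in Theorem D, so Theorem D is proved.

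### 6.2. Prescribed frequencies

**Sufficiency in Theorem C.** Suppose that $\lfloor S\rfloor$ is not a $\Lambda(p')$ set. By Proposition 5.2 with $p_k=p$, it suffices to find, for given $\delta$ and $A$, a $(p,\delta)$-block in $\mathbb R\times S'$, where $S'=S\setminus[-A,A]$.

*Choice of frequencies.* The class of $\Lambda(p')$ sets contains all finite sets. It is closed under finite unions, integer translations and integer dilations. In particular, $\lfloor S'\rfloor$ is not a $\Lambda(p')$ set.

Fix an integer $N\ge1/\delta$. For $\xi\in N^{-1}\mathbb Z\cap[0,N)$ let
$$E_\xi=\{n\in\mathbb Z:\ S'\cap[\xi+Nn,\ \xi+Nn+1/N)\ne\emptyset\}.$$
Then $\lfloor S'\rfloor=\bigcup_\xi(\lfloor\xi\rfloor+NE_\xi)$, which is a finite union. So some $E_\xi$ is not a $\Lambda(p')$ set. Fix this $\xi$.

By duality there is a finite set $E\subset E_\xi$ for which the operator
$$L^p(\mathbb T)\to\ell^2(E),\qquad v\mapsto\Big(\int_{\mathbb T}v\,e_n\Big)_{n\in E},$$
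has norm $\kappa\ge2\delta^{-2}$. Choose a trigonometric polynomial $\psi$ with $\|\psi\|_p=1$ such that the numbers $\beta_n=\int_{\mathbb T}\psi e_n$ satisfy
$$\beta:=\Big(\sum_{n\in E}|\beta_n|^2\Big)^{1/2}\ge\kappa/2.$$

*The pattern.* Let $M$ be a large integer, and let $J=\{0,\dots,M-1\}\times E$. To the index $(i,n)$ assign the point $x_i=i/M$, the integer $n$, and the coefficient
$$a_{i,n}=\frac{\overline{\beta_n}\,e(-nx_i)}{\delta M\beta^2}.$$
Put $\phi=\delta\psi$. Then (P1) holds. So does (P2), because
$$\Big(\sum_{n\in E}\Big(\sum_i|a_{i,n}|\Big)^2\Big)^{1/2}=\frac1{\delta\beta}\le\delta.$$

To check (P3), note that
$$\Theta_\theta(y)=\frac1{M\beta^2}\sum_{i,n}\theta_{i,n}\,\overline{\beta_n}\,e_n(y-x_i)\,\psi(y-x_i).$$
Thus $\Theta_{\mathbf 1}$ is the average of the translates by $i/M$ of the trigonometric polynomial $\beta^{-2}\psi\sum_n\overline{\beta_n}e_n$. This polynomial has mean $1$. So $\Theta_{\mathbf 1}=1$ as soon as $M$ exceeds its degree.

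For $v\in L^2(\mathbb T)$, apply Cauchy–Schwarz in $n$, then the definition of $\kappa$, and then Hölder's inequality in $i$:
$$\Big|\int_{\mathbb T}v\,\Theta_\theta\Big|\le\frac\kappa\beta\cdot\frac1M\sum_i\|v\,\psi(\cdot-x_i)\|_p\le2\Big(\int_{\mathbb T}|v(y)|^p\,\frac1M\sum_i|\psi(y-x_i)|^p\,dy\Big)^{1/p}.$$
The Riemann sums $M^{-1}\sum_i|\psi(y-x_i)|^p$ tend to $1$ uniformly in $y$. So for large $M$ the right side is at most $3\|v\|_p\le3\|v\|_2$. Hence $\|\Theta_\theta\|_2\le3$ for all $\theta$, and (P3) holds.

*The block.* For each $n\in E$ choose $s_n\in S'\cap[\xi+Nn,\ \xi+Nn+1/N)$. The points
$$\big(i/(MN),\ s_n\big),\qquad(i,n)\in J,$$
are distinct and satisfy (5.1) with $\tau=0$. They form the required block. ∎
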